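% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title On Lusztig's fundamental domain in an affine Springer fibre\endtitle
\endtopmatter
\document

\define\Ad{\text{\rm Ad}}
\define\e{\epsilon}
\define\CC{\bold C}
\define\cb{\Cal B}
\define\fb{\frak b}
\define\fg{\frak g}
\define\fn{\frak n}
\define\ft{\frak t}
\define\fS{\frak S}
\define\tX{\tilde X}
\define\tO{\tilde\Omega}

Throughout, $G$ is an almost simple, simply connected complex algebraic
group and $B=TU$ is a Borel subgroup, with maximal torus $T$ and unipotent
radical $U$. We write $\fg,\fb,\ft,\fn$ for the Lie algebras of $G,B,T,U$
and $\cb$ for the flag variety, whose points are the Borel subalgebras of
$\fg$. Put $A=\CC[[\e]]$, $F=\CC((\e))$ and
$L=A\otimes\fg\subset F\otimes\fg$. The $G(F)$-conjugates of $\fb+\e L$ (the
Iwahori subalgebras) form an ind-projective variety $\tX$. Subvarieties will
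always carry the reduced structure.

Fix a regular element $h\in\ft$. The affine Springer fibre of $\e h$, in the
sense of \cite{KL}, is the closed subset
$\tX_{\e h}=\{I\in\tX;\e h\in I\}$. The lattice
$\Lambda=\{\chi(\e);\chi\text{ a cocharacter of }T\}\subset T(F)$ fixes
$\e h$ and therefore acts on $\tX_{\e h}$. Put
$$\fS=\{(E,\fb_1)\in\fn\times\cb;E\in\fb_1\};$$
this is the fibre over $\fb$ of either projection from the Steinberg variety
to $\cb$. We give a short proof of the main result of \cite{L}.

\proclaim{Theorem} $\tX_{\e h}$ contains a locally closed subvariety $\tO$,
isomorphic to $\fS$, whose translates $\Ad(t)\tO$ $(t\in\Lambda)$ form a
partition of $\tX_{\e h}$.
\endproclaim

Lusztig works in exponential coordinates, where $\tO$ is given by an
infinite system of nonlinear equations. He solves the system by recursion,
shows by a further induction that the recursion terminates, and then
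computes the reduction of the resulting conjugate of $\e h$ modulo $\e$.
Boixeda Alvarez and Hoang \cite{BH} extend the theorem to Slodowy varieties.
They first show, by refining \cite{KL, \S5}, that the image of $\tO$ in the
affine Grassmannian is an affine space, and then analyse the reduction map
through a torus action and a tangent space computation.

We keep Lusztig's $\tO$, but take $\Ad(u^{-1})h-h$ instead of $\log u$ as
the coordinate of $u\in U$. The equations of $\tO$ then become the
definition of $\fS$, and nothing is left to solve (Section 4).

This coordinate is classical: see \cite{CG, \S3.1} for the orbit $h+\fn$,
and recall that the same substitution underlies Harish-Chandra's descent of
orbital integrals. What we need about it is proved in Lemma 3. In type $A$,
explicit matrices which play the role of our $\sigma\circ x$ are used in
\cite{B, Appendix B.2} to parametrize open parts of components of
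$\tX_{\e h}$.

\subhead 2\endsubhead
We recall the usual charts on $\tX$. They do not involve $h$, and the
decomposition behind them is also the starting point of \cite{L} and
\cite{BH}. Regard $\e^{-1}$ as the coordinate on an affine line $\CC$, so
that $G(\CC[\e^{-1}])\subset G(F)$ is the group of morphisms $\CC\to G$.
Let $G'$ be the subgroup of morphisms taking $0$ to $1$, and let
$U'\subset G'$ be the closed subgroup of those with values in $U$.

(a) {\it The map $(u,\fb_1)\mapsto\Ad(u)(\fb_1+\e L)$ is an isomorphism of
$U'\times\cb$ onto a locally closed ind-subvariety $Y$ of $\tX$, and
$\tX=\bigsqcup_{t\in\Lambda}\Ad(t)Y$.}

Indeed, $\tX=G(F)/J$, where $J$ is the inverse image of $B$ in $G(A)$, and
$G(A)/J=\cb$. Multiplication $G'\times G(A)\to G(F)$ is an open immersion
(the big cell, see \cite{Z, \S2.3}). Hence so is $G'\times\cb\to\tX$, which
gives the first assertion. The second is the Iwasawa decomposition
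$G(F)=\bigsqcup_{t\in\Lambda}tU(F)G(A)$ combined with $U(F)=U'U(A)$; the
last equality comes from $F=\e^{-1}\CC[\e^{-1}]\oplus A$, applied along a
central series of $U$.

Define $\tO=Y\cap\tX_{\e h}$. Since $\tX_{\e h}$ is $\Lambda$-stable, (a)
shows that $\tO$ is locally closed and that its translates partition
$\tX_{\e h}$. So we have only to identify $\tO$ with $\fS$.

\proclaim{Lemma 3} The formula $f(u)=\Ad(u^{-1})h-h$ defines an isomorphism
of varieties $f:U\to\fn$.
\endproclaim
The group $B$ acts trivially on $\fb/\fn$, so it preserves $h+\fn$. The
centralizer of $h$ in $G$ is $T$, and $T\cap U=\{1\}$. As we are in
characteristic zero, $u\mapsto\Ad(u^{-1})h$ is therefore an isomorphism of
$U$ onto the orbit $O=\Ad(U)h=\Ad(B)h$. This orbit has dimension $\dim\fn$,
so it is open in $h+\fn$. Its complement is closed, is $T$-stable and does
not contain $h$. But a cocharacter of $T$ which is positive on the roots in
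$\fn$ contracts all of $h+\fn$ to $h$. Hence the complement is empty, and
the lemma follows.

\subhead 4\endsubhead
Let $\sigma:\fn\to U$ be the inverse of $f$; thus $\sigma(0)=1$. Let $\fn'$
be the space of morphisms $\CC\to\fn$ taking $0$ to $0$, that is, of finite
sums
$$x=\e^{-1}x_1+\e^{-2}x_2+\cdots\qquad(x_i\in\fn).$$
Since $\sigma$ and $f$ are polynomial maps, $x\mapsto\sigma\circ x$ and
$u\mapsto f\circ u$ are mutually inverse morphisms between the ind-varieties
$\fn'$ and $U'$. By 2(a) we obtain an isomorphism
$$\fn'\times\cb\to Y,\qquad
(x,\fb_1)\mapsto\Ad(\sigma\circ x)(\fb_1+\e L).\tag a$$
The identity $\Ad(\sigma\circ x)^{-1}h=h+x$ holds at each point of the line
$\CC$, by the definition of $\sigma$, hence it holds in $F\otimes\fg$. So
the image of $(x,\fb_1)$ under (a) contains $\e h$ if and only if
$$\e(h+x)=\e h+x_1+\e^{-1}x_2+\e^{-2}x_3+\cdots\in\fb_1+\e L,$$
that is, if and only if
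$$x_1\in\fb_1,\qquad x_2=x_3=\dots=0.$$
These conditions define $\fS$, embedded as a closed subvariety of
$\fn'\times\cb$ by $x=\e^{-1}E$. Thus (a) restricts to an isomorphism of
varieties
$$\fS\to\tO,\qquad(E,\fb_1)\mapsto\Ad(\sigma(\e^{-1}E))(\fb_1+\e L),\tag b$$
and the theorem is established.

\subhead 5\endsubhead
We end with two remarks. First, $U'=\exp(\fn')$, so $\tO$ is exactly the
fundamental domain of \cite{L, \S2}, and 4(b) can serve as the isomorphism
\cite{L, 4(e)}.

Second, the chart 4(a) treats $\e^dh$ in the same way for every $d\ge1$. The
condition $\e^d(h+x)\in\fb_1+\e L$ says that $x_d\in\fb_1$ and that $x_i=0$
for $i>d$, while $x_1,\dots,x_{d-1}$ are arbitrary. Hence
$\{I\in Y;\e^dh\in I\}$ is a locally closed fundamental domain for $\Lambda$
in the affine Springer fibre of $\e^dh$, and it is isomorphic to
$\fn^{d-1}\times\fS$. This product description is also a case of the main
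theorem of \cite{BH}.

\Refs
\widestnumber\key{BH}
\ref\key B\by P. Boixeda Alvarez
\paper Fixed points and components of equivalued affine Springer fibers
\jour arXiv:1910.04780\endref
\ref\key BH\by P. Boixeda Alvarez and D. K. Hoang
\paper Affine Springer fibers and Slodowy varieties
\jour arXiv:2611.15962\endref
\ref\key CG\by N. Chriss and V. Ginzburg
\book Representation theory and complex geometry
\publ Birkh\"auser\yr1997\endref
\ref\key KL\by D. Kazhdan and G. Lusztig
\paper Fixed point varieties on affine flag manifolds
\jour Israel J. Math.\vol62\yr1988\pages129--168\endref
\ref\key L\by G. Lusztig
\paper Remarks on affine Springer fibres
\jour Bull. Inst. Math. Acad. Sinica (N.S.)\vol15\yr2020\pages1--7
\finalinfo arXiv:1902.01006\endref
\ref\key Z\by X. Zhu
\paper An introduction to affine Grassmannians and the geometric Satake
equivalence
\inbook Geometry of moduli spaces and representation theory
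\bookinfo IAS/Park City Math. Ser. 24
\publ Amer. Math. Soc.\yr2017\pages59--154\endref
\endRefs
\enddocument
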